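\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MNF}{\mathbf{M}_x\mathbf{NF}_{t}}
\newcommand{\MNFs}{\mathbf{M}_x\mathbf{NF}_{t}^{*}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{mainthm}{Main Theorem}

\begin{document}

\title[Operators along variable non-flat curves]
{A short proof of Lie's theorem on operators along variable non-flat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lie proved that the Hilbert transform, the maximal operator and the
Carleson-type operator attached to a variable curve $\g(x,t)$ are bounded on
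$L^p$, $1<p<\infty$, provided that $\g$ is measurable in $x$, non-flat in $t$
and non-degenerate. His argument passes through stationary phase, a Gabor frame
expansion and a time-frequency correlation analysis.

We prove the full theorem without any of these. After one integration by parts,
the $TT^*$ kernel in \emph{physical space} is controlled by the integrand of the
non-degeneracy condition, and the crucial decay follows from a Hilbert--Schmidt
bound. The proof needs only $C^2$ regularity in $t$, which answers a question of
Lie.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the first two of the three themes studied by Lie in
\cite{Lie}:
\begin{enumerate}
\item[(I)] singular and maximal integrals along variable plane curves;
\item[(II)] their one-dimensional oscillatory counterparts.
\end{enumerate}
Both are instances of the following question.

\medskip
\noindent\textbf{Main Problem.} \textit{Let $\g:\R^2\to\R$ be measurable, and let
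$\G$ be the family of curves it defines, one for each $x\in\R$. Assuming no
smoothness in $x$, find $L^p$ bounds for}
\begin{itemize}
\item \textbf{the Hilbert transform and the maximal operator along $\G$},
\begin{align*}
H_\G f(x,y)&:=\mathrm{p.v.}\int_\R f(x-t,\,y+\g(x,t))\,\frac{dt}{t}\,,\\
M_\G f(x,y)&:=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x-t,\,y+\g(x,t))|\,dt\,;
\end{align*}
\item \textbf{the $\g$-Carleson operator and the $\g$-maximal operator},
\begin{align*}
C_\g g(x)&:=\mathrm{p.v.}\int_\R g(x-t)\,e^{i\g(x,t)}\,\frac{dt}{t}\,,\\
M_\g g(x)&:=\sup_{r>0}\Big|\frac1{2r}\int_{-r}^r g(x-t)\,e^{i\g(x,t)}\,dt\Big|\,.
\end{align*}
\end{itemize}

\subsection{Main result}

The Main Theorem of \cite{Lie} solves this problem for a class of curves called
$\MNF$. We prove it for a class $\MNFs\supseteq\MNF$, defined in
Section~\ref{Curv}. Informally, $\g\in\MNFs$ means that
\begin{itemize}
\item at all but boundedly many dyadic scales, $\g(x,\cdot)$ is $C^2$ and
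uniformly curved;
\item only boundedly many of these scales share the same height;
\item for typical $z$, the slope $\partial_t\g(x,x-z)$ does not concentrate near
one value as $x$ varies.
\end{itemize}

\begin{mainthm}
Let $\g\in\MNFs$; in particular, $\g$ may be any element of $\MNF$. Then, for
every $1<p<\infty$,
\begin{enumerate}
\item[(I)] $H_\G$ and $M_\G$ are bounded on $L^p(\R^2)$;
\item[(II)] $C_\g$ and $M_\g$ are bounded on $L^p(\R)$.
\end{enumerate}
The bounds depend only on $p$ and on the constants in Definition~\ref{defgam}.
\end{mainthm}

The curves in $\MNF$ are of class $C^{2+\delta}$ in $t$ for some $\delta>0$. The
theorem shows that $C^2$ suffices, which was asked in
\cite[Section 12.3.2]{Lie}.\footnote{References to parts of \cite{Lie} follow its
arXiv version.}

\subsection{Main ideas and relevance of the proof}

The heart of the matter is a power decay in $\lambda$ for the $L^2$ norm of a
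single-scale operator
\[
Tg(x)=\int g(z)\,e^{i\lambda\g(x,x-z)}\rho(x-z)\,dz\,.
\]
In \cite[Sections 5 and 6]{Lie} one passes to the multiplier, evaluates it by
stationary phase, and cuts it into pieces on which the phase is essentially
linear. The input is then expanded in a Gabor frame, the interaction of the wave
packets is estimated, and the non-degeneracy condition is brought in through a
count of ``light'' and ``heavy'' pairs.

Our observation is that this condition applies directly to the kernel of $TT^*$.
That kernel is an oscillatory integral in $z$, so it can be integrated by parts
without differentiating in $x$. The derivative of its phase is the difference of
the slopes $\partial_t\g(x,x-z)$ and $\partial_t\g(x',x'-z)$. The second slope
does not depend on $x$, so non-degeneracy says that the difference is rarely
small. The kernel is therefore small on average, and the Hilbert--Schmidt norm
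of $TT^*$ decays. This is Step~1 of Section~\ref{L2}.

Since this argument does not see the frequency dual to $x$, the rest of the
proof shrinks as well. We make no Littlewood--Paley decomposition in $x$. Hence
there is no distinction between diagonal and off-diagonal frequencies, and no
Taylor expansion of the multiplier is needed. After grouping the scales by the
height of the curve, we control $H_\G$ and $M_\G$ by a single family of square
functions.

\subsection{Historical background; sources of the argument}

For curves that do not depend on $x$ we refer to the survey of Stein and Wainger
\cite{SW78}. In \cite{SW01} the same authors bounded $C_\g$ when $\g$ is a
polynomial in $t$ with measurable coefficients and no linear term. Guo, Hickman,
Lie and Roos \cite{GHLR} bounded $H_\G$ and $M_\G$ for
$\g(x,t)=u(x)|t|^\alpha$, $0<\alpha\ne1$. The Hilbert transform was treated by
Yu and Li \cite{YL} for more general products $u(x)\tilde\g(t)$, and by Wan
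\cite{Wan} for sums of two monomials. These four papers use $TT^*$ in physical
space, and they estimate the kernel pointwise from the special form of the
curve. For the general class we know of no proof other than the wave-packet
argument of \cite{Lie}, whose method has since been carried over to hybrid
curves by Gaitan and Lie \cite{GL}.

Much of what surrounds Step~1 is borrowed.
\begin{itemize}
\item The use of $TT^*$, with the interaction of different scales dominated by
the Hardy--Littlewood operator, comes from \cite{SW01}. The link between
oscillatory integrals and sublevel sets is classical; see, for example,
\cite{CCW}.
\item The overall scheme is that of \cite{GHLR}, which builds on Bateman and
Thiele \cite{BT}. One decomposes in $y$ only, compares with the Hilbert transform
at low frequencies, and interpolates $L^2$ decay against a bound by shifted
maximal functions. Indexing the scales by the size of the curve appears in
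\cite{YL}.
\item Section~\ref{Lp} is a condensed version of the shifted maximal argument of
\cite{GHLR} and \cite[Section 8.1]{Lie}. It allows scale-dependent shifts by
means of the H\"ormander-type computation in \cite[Section 5.2]{Lie}.
\item Exceptional scales are removed as in \cite[Lemma 2.1]{GHLR} and
\cite[Section 4]{Lie}.
\end{itemize}
All these steps are proved below. We quote only the textbook facts listed in
Section~\ref{Not}.

\subsection{Structure of the paper}

Section~\ref{Curv} defines the class of curves and Section~\ref{Not} fixes
notation. Section~\ref{Prep} contains routine reductions. In Section~\ref{Dec}
we deduce Part~(I) from an $L^2$ estimate and an $L^p$ estimate, which are proved
in Sections~\ref{L2} and~\ref{Lp}. Part~(II) is proved in Section~\ref{PartII},
and Section~\ref{Fin} contains some remarks.

\section{The class of curves $\MNFs$}\label{Curv}

A prime on a function of $(x,t)$ always denotes the derivative in $t$.

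\begin{defn}\label{defgam}
A measurable function $\g:\R^2\to\R$ belongs to $\MNFs$ if there are measurable
sets $G_j\subseteq X\subseteq\R$, $j\in\Z$, an integer $N\geq1$ and constants
$c_0,c_1,c_2>0$, $0<\ep\le1$, such that $\g(x,\cdot)\equiv0$ for $x\notin X$ and
the following hold.
\begin{itemize}
\item[(H1)] \underline{Few exceptional scales.} Each $x\in X$ lies in all but at
most $N$ of the sets $G_j$.

\item[(H2)] \underline{Non-flatness.} If $x\in G_j$, then $t\mapsto\g(x,2^{-j}t)$
is $C^2$ on $I:=\{\frac1{10}\le|t|\le10\}$, the \emph{height}
$h_j(x):=2^{-j}\g'(x,2^{-j})$ is non-zero, and
$Q_j(x,t):=\g(x,2^{-j}t)/h_j(x)$ satisfies
\[
|Q_j(x,t)|\le c_1\,,\qquad |Q_j''(x,t)|\ge c_0\qquad(t\in I)\,.
\]

\item[(H3)] \underline{Variation.} For each $n\in\Z$, the sets
\[
E_{j,n}:=\{x\in G_j:\ 2^n\le|h_j(x)|<2^{n+1}\}
\]
satisfy $\sum_j\one_{E_{j,n}}\le N$.

\item[(H4)] \underline{Non-degeneracy.} For $j,k,n\in\Z$ and $\sigma\ge1$, with
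$U:=\{x:|2^jx-k|<\frac12\}$ and $V:=\{z:1<|2^jz-k|<4\}$, one has
\[
2^{2j}\int_V\,\sup_{w\in\R}\int_{U\cap E_{j,n}}
\frac{dx}{1+\sigma^2\big(2^{-n-j}\g'(x,x-z)-w\big)^2}\;dz\le c_2\,\sigma^{-\ep}\,.
\]
\end{itemize}
\end{defn}

\begin{obs}
$\MNF\subseteq\MNFs$.
\end{obs}

\begin{proof}
This is a change of notation. The definition in \cite[Section 2]{Lie} provides a
finite measurable partition $\R=\bigcup_{\alpha=0}^A\R_\alpha$ with
$\g(x,\cdot)\equiv0$ on $\R_0$ and, for every other $x$, a set of scales $\Z^x$.
Put $X=\R\setminus\R_0$ and $G_j=\{x\in X:j\in\Z^x\}$.\footnote{The measurability
of $G_j$ is implicit in \cite{Lie}, where its indicator is integrated in
\eqref{lie}. On a null set of $x$ we are free to redefine $\g$ as zero.} Then
(H1)--(H3) are among the requirements of that definition. Its non-degeneracy
condition states that, for some $\bar\ep>0$, all $\alpha\geq1$ and all integers
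$j,k,\nu$ and $m\ge0$,
\begin{equation}\label{lie}
\int_{1<|s|<4}\sup_{w}\;2^j\!\!\int_{U\cap\R_\alpha\cap G_j}
\frac{\phi(2^{-\nu}\g'(x,2^{-j}))\,dx}
{\big(1+2^{\frac m2}|2^{-\nu}\g'(x,x+2^{-j}(s-k))-w|\big)^2}\,ds
\lesssim 2^{-2\bar\ep m}.
\end{equation}
Here $\phi\ge0$ is supported in $\{\frac14\le|\xi|\le4\}$ and
$\sum_\nu\phi(2^{-\nu}\xi)=1$ for $\xi\neq0$.

Substitute $s=k-2^jz$ and choose $m$ with $2^{m/2}\le\sigma<2^{(m+1)/2}$. On
$E_{j,n}$, the five numerators with $|\nu-n-j|\le2$ add up to $1$. For these
$\nu$ and all real $\xi,w$,
\[
\big(1+2^{\frac m2}|2^{-\nu}\xi-2^{n+j-\nu}w|\big)^2
\le17\,\big(1+\sigma^2(2^{-n-j}\xi-w)^2\big)\,.
\]
Summing \eqref{lie} over these $\nu$ and over $\alpha$ gives (H4) with
$\ep=\min\{1,4\bar\ep\}$.
\end{proof}

No upper bounds on derivatives were assumed. Those we need follow from convexity.

\begin{lem}\label{conv}
\emph{(a)} If $x\in G_j$, then $|Q_j'(x,t)|\le8c_1$ for $\frac12\le|t|\le4$, and
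$\int_{1/2\le|t|\le4}|Q_j''(x,t)|\,dt\le32c_1$.

\emph{(b)} For $x\in X$ and $R>0$, the set $\{j: x\in G_j,\ |h_j(x)|<R\}$ is a
union of $O_{N,c_1}(1)$ intervals of integers.
\end{lem}

\begin{proof}
(a) On each component of $I$ the function $Q_j'(x,\cdot)$ is monotone. Hence
$Q_j'(x,t)$ lies between the difference quotients of $Q_j(x,\cdot)$ over
$[t-\frac14,t]$ and $[t,t+\frac14]$. This gives the first bound, and the second
follows because $Q_j''$ has constant sign on each component.

(b) Suppose that $j$ belongs to the set and $j+1$ does not. Then either
$x\notin G_{j+1}$, or
\[
R\le|h_{j+1}(x)|=\tfrac12\,|Q_j'(x,\tfrac12)|\,|h_j(x)|\le4c_1R\,.
\]
By (H1) and (H3), there are $O_{N,c_1}(1)$ such $j$.
\end{proof}

\section{Notation and classical tools}\label{Not}

From now on $1<p<\infty$, and implicit constants depend only on $p$ and on the
constants in Definition~\ref{defgam}. Unless stated otherwise, $f$ and $g$ are
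Schwartz functions on $\R^2$ and $\R$. We write $*_x$, $*_y$ for convolution in
one variable and $\hat f(x,\eta):=\int f(x,y)e^{-iy\eta}dy$. The
Hardy--Littlewood operator, the Hilbert transform and its maximal truncation are
$M$, $H$ and $H^*$. A subscript $1$ or $2$ indicates action in $x$ or in $y$.

For the kernels $\rho,\varphi,\omega$ below, a subscript denotes dilation, as in
$\omega_k(u):=2^k\omega(2^ku)$. Let $\omega(u):=(1+|u|)^{-2}$. Fix a Schwartz
function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes
off $[-2,2]$, and set $P_kf:=f*_y(\varphi_k-\varphi_{k-1})$. We have
$P_kf=P_kf*_y\varphi_{k+1}$, $|\varphi|+|\varphi'|\lesssim\omega$ and
$\omega(u+v)\le(1+|v|)^2\omega(u)$. Therefore, for $|v|\lesssim2^{-k}$,
\begin{equation}\label{band}
\big(|P_kf|+2^{-k}|\partial_yP_kf|\big)(x,y+v)
\lesssim(|P_kf|*_y\omega_k)(x,y)\lesssim M_2P_kf(x,y)\,.
\end{equation}

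Besides Riesz--Thorin interpolation, also for $\ell^2$-valued operators, we use
the following facts. For the first two see \cite{Gr}.
\begin{itemize}
\item[(T1)] (Littlewood--Paley)
$\|(\sum_k|P_kf|^2)^{1/2}\|_p\approx\|f\|_p$ for all $f\in L^p(\R^2)$.

\item[(T2)] (Riesz, Fefferman--Stein, Cotlar) $H$ is bounded on $L^p$, $M$ is
bounded on $L^p$ and on $L^p(\ell^2)$, and $H^*g\lesssim Mg+MHg$.

\item[(T3)] (van der Corput; \cite[Lemma 4.4]{Ti} and an integration by parts) If
$\Phi\in C^2[a,b]$ is real, $|\Phi''|\ge\lambda>0$ and $u\in C^1[a,b]$, then
$|\int_a^be^{i\Phi}u|\lesssim\lambda^{-1/2}(\|u\|_\infty+\|u'\|_1)$.

\item[(T4)] (Vector-valued Calder\'on--Zygmund theorem;
\cite[Theorem 4.6.1]{Gr}) Let $Y_1,Y_2$ be finite-dimensional normed spaces and
let $\kappa:\R\to\mathcal L(Y_1,Y_2)$ be integrable. Suppose that convolution
with $\kappa$ maps $L^r(Y_1)$ to $L^r(Y_2)$ with norm at most $A$ for some
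$1<r\le\infty$, and that
$\int_{|u|>2|v|}\|\kappa(u-v)-\kappa(u)\|\,du\le A$ for all $v\ne0$. Then it maps
$L^p(Y_1)$ to $L^p(Y_2)$ with norm at most $C_{p,r}A$.
\end{itemize}

\section{Preparatives for the Main Theorem}\label{Prep}

For $x\notin X$ our operators reduce to $H$ or are dominated by $M$, acting in
the first variable. We therefore consider only $x\in X$.

\subsection{Dyadic scales}

Let $\chi$ be smooth, even and non-decreasing on $[0,\infty)$, with $\chi(t)=0$
for $|t|\le\frac32$ and $\chi(t)=1$ for $|t|\ge\frac74$. Then
$\psi(t):=\chi(t)-\chi(t/2)$ is non-negative and vanishes unless
$\frac32<|t|<\frac72$. This support is chosen to fit the sets $U$ and $V$ in (H4).
We have $\sum_j\psi(2^jt)=1$ for $t\neq0$, and
\begin{equation}\label{avg}
\sum_{j=a}^b\psi(2^jt)=\int_{3/2}^{7/4}\chi'(r)\,
\one_{\{2^{-b}r<|t|<2^{1-a}r\}}\,dr\,.
\end{equation}
Thus smooth truncations are averages of sharp ones.

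Take $\rho(t):=\psi(t)/t$ in the \emph{singular case} and $\rho:=\psi$ in the
\emph{maximal case}. Statements that name neither case hold in both. For
$\eta\in\R$, set
\begin{align*}
A_jf(x,y)&:=\int f(x-t,\,y+\g(x,t))\,\rho_j(t)\,dt\,,\\
A_j^\eta g(x)&:=\int g(x-t)\,e^{i\eta\g(x,t)}\rho_j(t)\,dt\,.
\end{align*}
In the maximal case $\one_{\{0<|t|<r\}}\le\sum_{2^{-j}<r}2^{-j}\rho_j(t)$, and so
\begin{equation}\label{maxdy}
M_\G f\le\sup_jA_j|f|\,.
\end{equation}
The counterpart in the singular case is the following.

\begin{lem}\label{pv}
For almost every $x\in X$ and every $y$, the principal values $H_\G f(x,y)$ and
$C_\g g(x)$ exist. In the singular case they are the limits, as $J\to\infty$, of
$\sum_{|j|\le J}A_jf(x,y)$ and $\sum_{|j|\le J}A_j^1g(x)$.
\end{lem}

\begin{proof}
Let $\eta\ne0$ and $2^{-j}\le a<b\le2^{1-j}$. The integral
$\int_{a<|t|<b}e^{i\eta\g(x,t)}\frac{dt}t$ is always $O(1)$. If $x\in E_{j,n}$,
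it is $O(2^n|\eta|)$ because $1/t$ is odd, and $O((2^n|\eta|)^{-1/2})$ by (T3).
By (H1) and (H3), the best of these bounds has a sum over $j$ that is bounded
independently of $\eta$. Hence
$\mu_a(\eta):=\int_{a<|t|<1}e^{i\eta\g(x,t)}\frac{dt}t$ is uniformly bounded and
converges as $a\to0$.

In the definitions of $H_\G$ and $C_\g$, the integrals over $|t|\ge1$ converge
absolutely. So do the errors made by replacing $x-t$ with $x$ for $|t|<1$. What
remains is $\frac1{2\pi}\int\hat f(x,\eta)e^{iy\eta}\mu_a(\eta)\,d\eta$,
respectively $g(x)\mu_a(1)$, and both converge as $a\to0$. The last assertion
follows from \eqref{avg}.
\end{proof}

By \eqref{maxdy}, Lemma~\ref{pv} and Fatou's lemma, we may restrict \emph{all
sums and suprema in $j$ to $|j|\le J$}, provided that our bounds do not depend on
$J$. We do so without further mention.

\subsection{Removing the exceptional scales}

Let $F(x):=\|f(x,\cdot)\|_p$. Minkowski's inequality and translation invariance
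in $y$ give, for any $f\in L^p(\R^2)$,
\begin{equation}\label{mink}
\|A_jf(x,\cdot)\|_p\le(F*|\rho_j|)(x)\lesssim MF(x)\,.
\end{equation}
In particular each $A_j$ is bounded on $L^p(\R^2)$, which justifies working with
Schwartz functions. By \eqref{mink} and (H1),
\[
\Big\|\sum_j\one_{X\setminus G_j}(x)\,|A_jf|\Big\|_p\lesssim N\|MF\|_p\lesssim\|f\|_p\,.
\]
Part~(I) is thus reduced to the next statement.

\begin{thm}\label{red}
In the singular case, $\|\sum_j\one_{G_j}(x)A_jf\|_p\lesssim\|f\|_p$. In the
maximal case, $\|\sup_j\one_{G_j}(x)A_jf\|_p\lesssim\|f\|_p$ for $f\ge0$.
\end{thm}

\section{Decomposition by height; proof of the Main Theorem, Part (I)}\label{Dec}

We group the scales according to the height of the curve:
\[
B_n:=\sum_j\one_{E_{j,n}}(x)\,A_j\,,\qquad
B_n^\eta:=\sum_j\one_{E_{j,n}}(x)\,A_j^\eta\,.
\]
At a given $x$, only finitely many $n$ contribute. The definitions and (H3) give
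\begin{equation}\label{triv}
\widehat{B_nf}(\cdot,\eta)=B_n^\eta\big[\hat f(\cdot,\eta)\big]\,,\qquad
|B_n^\eta g|\lesssim Mg\,.
\end{equation}
On functions of two variables we let $B_n^0$ act in $x$; it is $B_n$ with the
curve replaced by a horizontal line. Since $B_n$ displaces $y$ by $O(2^n)$, the
oscillation in $B_nP_k$ is measured by $m=n+k$. Accordingly, define
\[
D_{m,k}:=\begin{cases}(B_{m-k}-B^0_{m-k})P_k\,,&m\le0\,,\\
B_{m-k}P_k\,,&m\ge1\,,\end{cases}
\qquad
S_mf:=\Big(\sum_{k\in\Z}|D_{m,k}f|^2\Big)^{\frac12}.
\]

\subsection{The low-frequency case}

\begin{prop}\label{low}
\emph{(a)} If $m\le0$, then $\|S_mf\|_p\lesssim2^m\|f\|_p$.

\emph{(b)} In the singular case, $|\sum_{n\le n_0}B_n^0g|\lesssim Mg+MHg$ for
every $n_0\in\Z$.
\end{prop}

\begin{proof}
(a) If $x\in E_{j,m-k}$ and $t\in\supp\rho_j$, then $|\g(x,t)|\lesssim2^{m-k}$.
The mean value inequality, \eqref{band} and (H3) give
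$|D_{m,k}f|\lesssim2^mM_1M_2P_kf$. Now apply (T2) and (T1).

(b) At the point $x$, the sum equals $\sum_j\rho_j*g(x)$, taken over those $j$
for which $x\in G_j$ and $|h_j(x)|<2^{n_0+1}$. By Lemma~\ref{conv}(b) and
\eqref{avg}, it is $O(H^*g(x))$. Now apply (T2).
\end{proof}

\subsection{The high-frequency case: the key results}

The next two theorems are proved in Sections~\ref{L2} and~\ref{Lp}.

\begin{thm}[\textsf{$L^2$ decay}]\label{thm2}
If $\lambda:=2^n|\eta|\ge1$, then
$\|B_n^\eta g\|_2\lesssim\lambda^{-\ep/13}\|g\|_2$.
\end{thm}

\begin{thm}[\textsf{$L^p$ growth}]\label{thmp}
If $m\ge1$, then $\|S_mf\|_p\lesssim m^2\|f\|_p$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{red}]
On the support of $\widehat{P_kf}$ we have $2^{m-k}|\eta|\ge2^{m-1}$. For
$m\ge1$, Theorem~\ref{thm2}, \eqref{triv} and Plancherel's theorem therefore give
$\|S_mf\|_2\lesssim2^{-\ep m/13}\|f\|_2$. Interpolate this bound for the linear
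map $f\mapsto(D_{m,k}f)_k$ with Theorem~\ref{thmp}, used at an exponent further
from $2$ than $p$. We get $\|S_mf\|_p\lesssim2^{-\delta m}\|f\|_p$ for some
$\delta=\delta(p,\ep)>0$. Together with Proposition~\ref{low}(a), this yields
\begin{equation}\label{sum}
\sum_{m\in\Z}\|S_mf\|_p\lesssim\|f\|_p\,.
\end{equation}

\noindent\textsf{The singular case.} The operator
$B:=\sum_j\one_{G_j}A_j=\sum_nB_n$ commutes with $P_k$, and $Bf\in L^p$ by
\eqref{mink}. We have
\[
P_kBf=\sum_{n\le-k}B_n^0P_kf+\sum_{m\in\Z}D_{m,k}f\,.
\]
By Proposition~\ref{low}(b), the first sum is $O(M_1P_kf+M_1P_kH_1f)$. Take the
$\ell^2$ norm in $k$ and then the $L^p$ norm. By (T1), (T2) and \eqref{sum}, we
obtain $\|Bf\|_p\lesssim\|f\|_p$.

\smallskip
\noindent\textsf{The maximal case.} For $f\geq0$ we have
$\sup_j\one_{G_j}A_jf\le\sup_nB_nf$. Since $f=\sum_kP_kf$ with
$\sum_k\|P_kf\|_\infty<\infty$,
\[
B_nf=B_n^0(f*_y\varphi_{-n})+\sum_{m\in\Z}D_{m,m-n}f
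\lesssim M_1M_2f+\sum_{m\in\Z}S_mf\,.
\]
The right side does not depend on $n$, and (T2) and \eqref{sum} finish the proof.
\end{proof}

\section{The main term: $L^2$ decay}\label{L2}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $n$ and $\eta$. Write $E_j:=E_{j,n}$ and $B_n^\eta=\sum_jT_j$, where $T_j$
has kernel
\[
K_j(x,z):=\one_{E_j}(x)\,e^{i\eta\g(x,x-z)}\rho_j(x-z)\,.
\]

\noindent\textbf{Step 1.} \textsf{A single scale.} We claim that
\begin{equation}\label{single}
\|T_j\|_{2\to2}\lesssim\lambda^{-\ep/12}\,.
\end{equation}
Replacing $\g(x,t)$ by $\g(2^{-j}x,2^{-j}t)$ shifts the scales and preserves the
heights and (H1)--(H4), so we may take $j=0$. Let $U,V$ be as in (H4). If $x\in U$
and $\rho(x-z)\ne0$, then $z\in V$. As $k$ varies, the sets $U$ tile the line and
the sets $V$ have bounded overlap. It is thus enough to bound $T:=\one_UT_0$.

Put $E:=U\cap E_0$. The kernel of $TT^*$ vanishes off $E\times E$, where it equals
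\[
K(x,x')=\int_V e^{\pm i\lambda\theta(z)}u(z)\,dz\,.
\]
Here $\pm$ is the sign of $\eta$, and
\[
\theta(z):=2^{-n}\big(\g(x,x-z)-\g(x',x'-z)\big)\,,\qquad
u(z):=\rho(x-z)\rho(x'-z)\,.
\]
By Lemma~\ref{conv}(a), $\int|\theta''u|\lesssim1$. For $\sigma\ge1$, split the
integral by means of the identity
\[
1=\frac1{1+\sigma^2\theta'^2}+\theta'\,\beta(\theta')\,,\qquad
\beta(v):=\frac{\sigma^2v}{1+\sigma^2v^2}\,.
\]
Since $|\beta|\le\sigma$ and $|\beta'|\le\sigma^2$, one integration by parts
bounds the contribution of the second term by
$\lambda^{-1}\int|(\beta(\theta')u)'|\lesssim\sigma^2/\lambda$. Hence
\begin{equation}\label{key}
|K(x,x')|\lesssim\frac{\sigma^2}\lambda+
\int_V\frac{dz}{1+\sigma^2\big(2^{-n}\g'(x,x-z)-w(x',z)\big)^2}\,,
\end{equation}
where $w(x',z):=2^{-n}\g'(x',x'-z)$ \emph{does not depend on $x$}. Integrating
\eqref{key} over $x\in E$ and applying (H4), we find that
\begin{equation}\label{keyint}
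\int_E|K(x,x')|\,dx\lesssim\sigma^2\lambda^{-1}+\sigma^{-\ep}\qquad(x'\in E)\,.
\end{equation}
Choose $\sigma=\lambda^{1/3}$. As $|K|\lesssim1$ and $|E|\le1$, the
Hilbert--Schmidt bound gives
\[
\|T\|^4=\|TT^*\|^2\le\iint|K|^2\lesssim\iint|K|\lesssim\lambda^{-\ep/3}\,,
\]
which is \eqref{single}.

\medskip
\noindent\textbf{Step 2.} \textsf{Summing the scales.} Expand
\[
\|(B_n^\eta)^*g\|_2^2=\sum_{j,l}\langle T_jT_l^*g,\,g\rangle\,.
\]
By \eqref{single}, each term is
$O(\lambda^{-\ep/6}\|\one_{E_j}g\|_2\|\one_{E_l}g\|_2)$. By Cauchy--Schwarz and
(H3), the terms with $2^{|j-l|}\le\lambda$ therefore contribute
$O\big((1+\log\lambda)\lambda^{-\ep/6}\|g\|_2^2\big)$.

For the other terms we may assume by symmetry that $2^{l-j}>\lambda$. The kernel
of $T_jT_l^*$ vanishes unless $x\in E_j$, $x'\in E_l$ and
$|x-x'|\le7\cdot2^{-j}$, in which case it equals
\[
\int e^{-i\eta h_l(x')Q_l(x',t)}\,\rho(t)\,K_j(x,x'-2^{-l}t)\,dt\,.
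\]
We have $|K_j|\lesssim2^j$ and, by Lemma~\ref{conv}(a),
$|\partial_zK_j|\lesssim2^{2j}\lambda\le2^{j+l}$. So the amplitude has $C^1$ norm
$O(2^j)$ as a function of $t$. The second derivative of the phase is at least
$c_0\lambda$ in absolute value on both components of $\frac32\le|t|\le\frac72$.
By (T3), the kernel is $O(2^j\lambda^{-1/2})$. Using (H3) first in $l$ and then in
$j$, we bound the total contribution of these terms by a constant times
\[
\lambda^{-\frac12}\sum_j\int_{E_j}|g(x)|\;2^j\!\!
\int_{|x-x'|\le7\cdot2^{-j}}|g(x')|\,dx'\,dx
\lesssim\lambda^{-\frac12}\int|g|\,Mg\lesssim\lambda^{-\frac12}\|g\|_2^2\,.
\]
Both contributions are $O(\lambda^{-2\ep/13}\|g\|_2^2)$, and the theorem follows.
\end{proof}

\section{The main term: the $L^p$ bound}\label{Lp}

We need a version of the shifted maximal inequality (compare \cite{Mu} and
\cite[Theorem 3.1]{GHLR}) in which the relative shift may vary with the scale. It
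follows from the standard derivation of the Fefferman--Stein inequality from
(T4); see \cite{RRT}.

\begin{lem}\label{shift}
Let $L\ge2$, and let $a=(a_l)_{l\in\Z}$ be real numbers with $|a_l|\le L2^{-l}$.
Set $M^ag(x):=\sup_l(|g|*\omega_l)(x+a_l)$. Then, for all
$(g_k)\in L^p(\R;\ell^2)$,
\[
\Big\|\Big(\sum_k|M^ag_k|^2\Big)^{\frac12}\Big\|_p
\lesssim\log L\;\Big\|\Big(\sum_k|g_k|^2\Big)^{\frac12}\Big\|_p\,.
\]
\end{lem}

\begin{proof}
By monotone convergence we may restrict $k$ and $l$ to finite sets. Consider the
$\ell^\infty$-valued kernel $\kappa(u):=(\omega_l(u+a_l))_l$. For $v\ne0$, let
\[
\Delta_l:=\int_{|u|>2|v|}|\omega_l(u+a_l-v)-\omega_l(u+a_l)|\,du\,.
\]
Since $\omega,\omega'\in L^1$, we have $\Delta_l\lesssim\min\{1,2^l|v|\}$. If
$2^l|v|\ge2L$, then $|a_l|\le|v|/2$. Both arguments of $\omega_l$ then exceed
$|v|/2$ in absolute value, and so $\Delta_l\lesssim(2^l|v|)^{-1}$. Consequently,
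\[
\int_{|u|>2|v|}\|\kappa(u-v)-\kappa(u)\|_{\ell^\infty}\,du
\le\sum_l\Delta_l\lesssim\log L\,.
\]
Convolution with $\kappa$ maps $L^\infty$ to $L^\infty(\ell^\infty)$ with norm at
most $2$. By (T4), it maps $L^2$ to $L^2(\ell^\infty)$ with norm $O(\log L)$.
Acting componentwise, it then maps $L^2(\ell^2)$ to $L^2(\ell^2(\ell^\infty))$
with the same norm, and its kernel satisfies the same estimate as $\kappa$. A
second application of (T4), to the sequence $(|g_k|)$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmp}]
Let $\Sigma:=\{1\le|s|\le4\}$.

\medskip
\noindent\textbf{Step 1.} \textsf{A pointwise bound.} Let $x\in E_{j,m-k}$,
$t\in\supp\rho$ and $|s-t|\le2^{-m}$. Then $s\in\Sigma$, and Lemma~\ref{conv}(a)
gives $|\g(x,2^{-j}t)-\g(x,2^{-j}s)|\lesssim2^{-k}$. By \eqref{band},
\[
|P_kf|\big(x-2^{-j}t,\,y+\g(x,2^{-j}t)\big)
\lesssim(|P_kf|*_y\omega_k)\big(x-2^{-j}t,\,y+\g(x,2^{-j}s)\big)\,.
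\]
Average over these $s$, integrate over $t\in\supp\rho$, and exchange the order of
integration. For fixed $s$, the average over $|t-s|\le2^{-m}$ is an average in the
first variable over the interval of radius $2^{-j-m}$ centered at $x-2^{-j}s$.
Thus
\[
|A_jP_kf(x,y)|\lesssim\int_\Sigma
\big(|P_kf|*_x\omega_{j+m}*_y\omega_k\big)\big(x-2^{-j}s,\,y+\g(x,2^{-j}s)\big)\,ds\,.
\]
Put $a_l(s):=-2^{m-l}s$ and $F_{k,s}:=M_1^{a(s)}P_kf$. Since
$a_{j+m}(s)=-2^{-j}s$, we obtain
\begin{equation}\label{ptw}
|A_jP_kf(x,y)|\lesssim\int_\Sigma(F_{k,s}*_y\omega_k)\big(x,\,y+\g(x,2^{-j}s)\big)\,ds\,.
\end{equation}

\noindent\textbf{Step 2.} \textsf{Removing the two shifts.} Fix $x$. For each
$k$, list the at most $N$ scales $j$ with $x\in E_{j,m-k}$. For $1\le\nu\le N$,
let $b_k^\nu(s):=\g(x,2^{-j}s)$ if $j$ is the $\nu$-th of them, and
$b^\nu_k(s):=0$ if there is no $\nu$-th. By (H2), $|b_k^\nu(s)|\lesssim2^{m-k}$
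for $s\in\Sigma$. By \eqref{ptw},
\[
|D_{m,k}f(x,\cdot)|\lesssim\sum_{\nu=1}^N\int_\Sigma
M^{b^\nu(s)}\big[F_{k,s}(x,\cdot)\big]\,ds\,.
\]
Minkowski's inequality and Lemma~\ref{shift} in the variable $y$, with
$L\approx2^m$, give
\[
\|S_mf(x,\cdot)\|_p\lesssim m\int_\Sigma
\Big\|\Big(\sum_k|F_{k,s}(x,\cdot)|^2\Big)^{\frac12}\Big\|_p\,ds\,.
\]
The curve no longer appears on the right. Take the $L^p$ norm in $x$, and use
Minkowski's inequality, Fubini's theorem and Lemma~\ref{shift} in the variable
$x$, with $L=2^{m+2}$. By (T1), we conclude that
\[
\|S_mf\|_p\lesssim m^2\,\Big\|\Big(\sum_k|P_kf|^2\Big)^{\frac12}\Big\|_p
\lesssim m^2\|f\|_p\,.\qedhere
\]
\end{proof}

This completes the proof of Part~(I).

\section{Proof of the Main Theorem, Part (II)}\label{PartII}

Clearly $M_\g g\le Mg$. For $C_\g$, by Lemma~\ref{pv}, we must bound
$\sum_jA_j^1g$ on $X$ in the singular case. By (H1), the scales with
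$x\notin G_j$ contribute $O(Mg)$. The other scales add up to
\[
\sum_{n\le0}B_n^0g+\sum_{n\le0}(B_n^1-B_n^0)g+\sum_{n\ge1}B_n^1g\,.
\]
The first sum is $O(Mg+MHg)$ by Proposition~\ref{low}(b). For $x\in E_{j,n}$ and
$t\in\supp\rho_j$ we have $|e^{i\g(x,t)}-1|\lesssim2^n$. Hence
$|(B_n^1-B_n^0)g|\lesssim2^nMg$, and the second sum is $O(Mg)$. Finally,
interpolation between Theorem~\ref{thm2} and the bound in \eqref{triv} gives
$\|B_n^1g\|_p\lesssim2^{-\delta n}\|g\|_p$ for $n\ge1$ and some
$\delta=\delta(p,\ep)>0$. This controls the third sum. \qed

\section{Final remarks}\label{Fin}

\subsection{More about non-degeneracy}

Condition (H4) was used only in \eqref{keyint}, and that estimate was needed only
after integration in $x'$. The Main Theorem therefore remains true if (H4) is
replaced by the weaker, symmetric condition
\[
2^{3j}\int_V\iint_{(U\cap E_{j,n})^2}
\frac{dx\,dx'\,dz}{1+\sigma^2\,4^{-n-j}\big(\g'(x,x-z)-\g'(x',x'-z)\big)^2}
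\le c_2\,\sigma^{-\ep}\,,
\]
which involves no supremum.

\subsection{Examples}

By \cite[Theorem 1]{Lie}, the class $\MNF$ contains every generalized polynomial
$\sum_{i=1}^da_i(x)t^{\alpha_i}$ with measurable coefficients and real exponents
$\alpha_i\notin\{0,1\}$. That statement about the size of the class is separate
from the Main Theorem. We have neither used nor reproved it.

\end{document}
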